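# A Jacobian algebra determines neither its mutations nor its cluster category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derksen–Weyman–Zelevinsky and Buan–Iyama–Reiten–Smith asked whether mutation is a well-defined operation on Jacobian algebras, respectively on 2-Calabi–Yau tilted algebras. We show that it is not. Over any algebraically closed field, we construct a finite-dimensional algebra that has infinitely many non-isomorphic mutations at one vertex and is the endomorphism algebra of a cluster-tilting object in infinitely many inequivalent cluster categories. We also identify the missing information. Apart from semisimple blocks, an algebraic triangulated category with a $d$-cluster-tilting object $T$ is determined by the truncation of $\mathrm{REnd}(T)$ to degrees $-d+1,\dots,0$.

## 1. Introduction

Throughout, $k$ is an algebraically closed field and $D=\operatorname{Hom}_k(-,k)$.

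Buan and Marsh [BM] showed that every rigid object $R$ of a Hom-finite Krull–Schmidt triangulated category $\mathcal C$ exhibits $\operatorname{mod}\operatorname{End}(R)$ as a localisation of $\mathcal C$. Their method is to replace arbitrary objects by objects presented by $\operatorname{add}R$. We study the inverse problem: does one such localisation determine the others, or the category itself?

Let $\mathcal C$ be 2-Calabi–Yau (2-CY), with a cluster-tilting object $T$.

**Mutation problem.** Does the algebra $\operatorname{End}(T)$, with a chosen vertex $v$, determine $\operatorname{End}(\mu_vT)$? This is stated as an open question in [BIRS, Introduction, (C)]. The corresponding question for Jacobian algebras of quivers with potential is among the open problems of [DWZ, §12].

**Recognition problem.** If $\mathcal C$ is algebraic, does $\operatorname{End}(T)$ determine $\mathcal C$?

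### Previous results

The known results on these problems are positive.

- The mutation problem has a positive answer under additional hypotheses, in particular for cluster categories of acyclic quivers [BIRS].
- The recognition problem has a positive answer when $\operatorname{End}(T)$ is hereditary (Keller–Reiten [KR]) or self-injective (Jasso–Muro [JM]). Jasso and Muro treat all $d\mathbb Z$-cluster-tilting objects.
- In characteristic zero, a Jacobi-finite potential is determined by its Jacobian algebra together with its class in $HH_0$ (Hua–Zhou [HZ]). A potential need not be right-equivalent to its scalar multiples. This does not decide either problem, since rescaling changes neither the cluster category nor the mutated algebras.
- For a general $d$-cluster-tilting object, the whole connective dg algebra $\tau_{\le0}\mathrm{REnd}(T)$ determines $\mathcal C$. See Tomonaga [To], the independent work of Hanihara discussed there, and the earlier [Ha]. Tomonaga also shows, with a twisted Kronecker example, that $\operatorname{End}(T)$ is insufficient when no Calabi–Yau condition is imposed.

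### New results

Both problems have a negative answer.

**Theorem A.** For every $r\ge2$ there are a connected quiver $Q$ with $12r+1$ vertices and without loops, 2-cycles or multiple arrows, a vertex $v$, and potentials $W_\lambda$ for $\lambda\in(k^\times)^r$, with the following properties. Let $\mathcal C_\lambda$ be the cluster category of $(Q,W_\lambda)$ and $T_\lambda$ its canonical cluster-tilting object.

1. All $W_\lambda$ have the same Jacobian ideal. The Jacobian algebra $\Lambda=\operatorname{End}(T_\lambda)$ is finite-dimensional.
2. Put $B_\lambda=\operatorname{Jac}\mu_v(Q,W_\lambda)\cong\operatorname{End}(\mu_vT_\lambda)$. If $B_\lambda\cong B_\kappa$, then $(\lambda_1^2,\dots,\lambda_r^2)$ and $(\kappa_1^2,\dots,\kappa_r^2)$ agree up to a permutation and a common scalar.
3. Suppose that $\lambda_1=\kappa_1=1$ and that $\mathcal C_\lambda\simeq\mathcal C_\kappa$ as $k$-linear categories. Then each $\kappa_s^2$ lies in the perfect closure of the subfield generated by $\lambda_2,\dots,\lambda_r$. Consequently the $\mathcal C_\lambda$ form infinitely many equivalence classes, and continuum many if $k=\mathbb C$.
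4. If $k=\mathbb C$ and the ratios $\lambda_s/\lambda_1$ for $s\ge2$ are algebraically independent over $\mathbb Q$, then $W_\lambda$ is non-degenerate.

For example, over $\mathbb C$ the parameters $(1,1)$ and $(1,\sqrt[4]2)$ give a counterexample to both problems. By (4), the failure also occurs among the potentials used to categorify cluster algebras.

Our second result says what does determine the category. Recall that $T$ is *$d$-cluster-tilting* if, for every object $X$, each of the conditions $\operatorname{Hom}(T,\Sigma^iX)=0$ for $0<i<d$ and $\operatorname{Hom}(X,\Sigma^iT)=0$ for $0<i<d$ is equivalent to $X\in\operatorname{add}T$.

A *$d$-cluster pair* $(\mathscr C,T)$ consists of a pretriangulated dg $k$-category $\mathscr C$, with $H^0\mathscr C$ Hom-finite and idempotent complete, and a basic $d$-cluster-tilting object $T$ of $H^0\mathscr C$.

**Theorem B.** Let $d\ge1$, and let $(\mathscr C,T)$ and $(\mathscr C',T')$ be $d$-cluster pairs. Assume that $\operatorname{End}(T)$ has no block isomorphic to $k$. If the dg algebras
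$$\tau_{>-d}\,\tau_{\le0}\mathrm{REnd}(T)\qquad\text{and}\qquad\tau_{>-d}\,\tau_{\le0}\mathrm{REnd}(T')$$
are quasi-isomorphic, then there is a quasi-equivalence $\mathscr C\simeq\mathscr C'$ taking $T$ to $T'$.

No Calabi–Yau or periodicity hypothesis is needed. The theorem replaces the unbounded dg algebra of [To] by one with finite-dimensional total cohomology. For a $d\mathbb Z$-cluster-tilting object the truncation is just $\operatorname{End}(T)$, so over $k$, and away from semisimple blocks, the uniqueness part of [JM] is a special case. Mochizuki [Mo] showed that one degree fewer determines the ideal quotient by $\operatorname{add}T$. By Theorem A, one degree fewer does not determine the category when $d=2$.

**Corollary C.** Consider 2-cluster pairs with $H^0\mathscr C$ 2-CY and $\operatorname{End}(T)\cong\Lambda$, where $\Lambda\neq k$ is connected. Let $M$ be the bimodule $\operatorname{Ext}^1_\Lambda(D\Lambda,\Lambda)$.

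1. Such a pair is determined by $\Lambda$ and one class in $HH^3(\Lambda,M)$.
2. If $HH^3(\Lambda,M)=0$ or $M=[\Lambda,M]$, it is determined by $\Lambda$ alone.

The first condition in (2) covers hereditary and self-injective algebras. The second holds whenever $\operatorname{Ext}^1_\Lambda(I_i,P_i)=0$ for all vertices $i$, where $I_i$ and $P_i$ are the indecomposable injective and projective modules.

### Method

We use the family of all categories $\operatorname{mod}\operatorname{End}(R)$ with $R$ rigid, which also appear in [BM], as an invariant of $\mathcal C$. Two-term presentations by $\operatorname{add}T$ show that every member of this family inherits the Galois symmetries of the potential. We then construct potentials whose parameters are invisible in one member and visible in a neighbouring one. For Theorem B, iterated presentations by $\operatorname{add}T$ give a homological bound that makes an obstruction theory vanish.

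Our results concern uniqueness. We do not settle Amiot's conjecture on the existence of a potential; see [KL, To].

## 2. Conventions and quoted results

Paths are composed from left to right. We write $\widehat{kQ}$ for the complete path algebra and $\mathfrak m$ for its arrow ideal. The Jacobian ideal of $W$ is the closed ideal generated by the cyclic derivatives $\partial_aW$, and the quotient is $\operatorname{Jac}(Q,W)$. Mutation is that of [DWZ]. It is an involution on right-equivalence classes of reduced quivers with potential.

We recall the following results.

**(F1)** [Am; KY, Appendix]. Suppose that $\operatorname{Jac}(Q,W)$ is finite-dimensional, and let $\Gamma$ be the complete Ginzburg dg algebra. The cluster category $\operatorname{per}\Gamma/D_{\rm fd}(\Gamma)$ is algebraic, Hom-finite, Krull–Schmidt and 2-CY. The image $T$ of $\Gamma$ is cluster-tilting, with endomorphism algebra $\operatorname{Jac}(Q,W)$.

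**(F2)** [KY, Theorem 3.2 and §4]. If moreover $Q$ has no loops or 2-cycles, then $\operatorname{End}(\mu_vT)\cong\operatorname{Jac}\mu_v(Q,W)$.

**(F3)** [DK, §2]. In such a category, every object $X$ has a presentation $T_1\to T_0\to X\to\Sigma T_1$ with $T_0,T_1\in\operatorname{add}T$. A rigid object is determined up to isomorphism by its index $[T_0]-[T_1]\in K_0(\operatorname{add}T)$.

**(F4)** [BM]. For a rigid object $R$, the localisation of $\mathcal C$ at the maps inverted by $\operatorname{Hom}(R,-)$ is equivalent to the category $\operatorname{mod}\operatorname{End}(R)$ of finite-dimensional right modules.

## 3. The construction

### 3.1. The building block

Let $S$ be the edge graph of the cuboctahedron. It has 12 vertices, 8 triangular faces and 6 square faces. Every edge lies in one triangle and one square. The faces are induced subgraphs, and they are the only cycles of length 3 or 4.

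Orient the triangles clockwise, so that the squares are oriented anticlockwise. Put
$$U=\sum(\text{triangles})-\sum(\text{squares}).$$
This is the quiver with potential of the octahedral triangulation of the sphere with six punctures. It is Jacobi-finite by Ladkani [La], whose argument we recall.

**Lemma 3.1.** All paths of length 5 vanish in $\operatorname{Jac}(S,U)$.

*Proof.* Call a path of length two a *turn*. Each turn lies in exactly one face, so it has type $\triangle$ or $\square$. The two turns beginning with a given arrow have different types, as do the two turns ending with it.

The relations are $\alpha_a=\beta_a$, where $a\alpha_a$ is the triangle and $a\beta_a$ is the square through the arrow $a$. The paths $\alpha_a$ and $\beta_a$ have different first arrows and different last arrows. Exchanging them inside a longer path therefore changes the type of the adjacent turn at each end.

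A path with turns of both types has a $\triangle$-turn $\alpha_a$ adjacent to a $\square$-turn. Replacing $\alpha_a$ by $\beta_a$ gives a longer path, again with turns of both types. Since the Jacobian ideal is closed, all such paths vanish.

A path of type $\triangle\triangle\triangle\triangle$ equals one of type $\square\square\square\triangle\triangle$. A path of type $\square\square\square\square$ equals one of type $\triangle\triangle\square$. So these vanish too. ∎

### 3.2. Gluing

Fix a vertex $o$ of $S$, with outgoing arrows $x_i:o\to p_i$ for $i=1,2$. Take copies $S^1,\dots,S^r$ of $S$, distinguished by superscripts. Form $Q$ by adding one vertex $v$ and arrows
$$h^s:v\to o^s,\qquad y_i^s:p_i^s\to v\qquad(1\le s\le r,\ i=1,2).$$
Define
$$W_\lambda=\sum_{s=1}^r\lambda_s\bigl(U^s-h^sx_1^sy_1^s-h^sx_2^sy_2^s\bigr).$$

**Proof of Theorem A(1).** Each arrow occurs in only one of the $r$ summands. Hence each cyclic derivative depends on $\lambda$ only through a nonzero scalar, and the Jacobian ideal $I$ is independent of $\lambda$.

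The derivatives with respect to the $y_i^s$ give $h^sx_i^s\in I$. Thus $e_v\mathfrak m^2\subseteq I$. The quotient of $\widehat{kQ}$ by the closure of $I+(e_v)$ is a product of copies of $\operatorname{Jac}(S,U)$. By Lemma 3.1 this closure contains $\mathfrak m^5$. Multiplying on the right by $\mathfrak m^2$ gives $\mathfrak m^7\subseteq I$. Now apply (F1). ∎

For potentials $V^s$ on $S^s$, write
$$W(V^1,\dots,V^r)=\sum_s\Bigl(V^s-\sum_ih^sx_i^sy_i^s\Bigr).$$
Rescaling the $y_i^s$ shows that $W_\lambda$ is right-equivalent to $W(\lambda_1U^1,\dots,\lambda_rU^r)$.

### 3.3. Mutation at $v$

Premutation at $v$ replaces $h^s$ and $y_i^s$ by arrows $\bar h^s:o^s\to v$ and $\bar y_i^s:v\to p_i^s$. It also adds arrows $z_i^{st}=[y_i^sh^t]:p_i^s\to o^t$. The potential $W(\lambda_1U^1,\dots,\lambda_rU^r)$ becomes
$$\sum_s\Bigl(\lambda_sU^s-\sum_ix_i^sz_i^{ss}\Bigr)+\sum_{s,t,i}z_i^{st}\bar h^t\bar y_i^s .$$

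Each face contains at most one of $x_1,x_2$. So we can write $\lambda_sU^s=U_0^s+\sum_ix_i^su_i^s$, where $U_0^s$ and $u_i^s$ involve neither arrow. Apply successively the right-equivalences
$$x_i^s\mapsto x_i^s+\bar h^s\bar y_i^s,\qquad z_i^{ss}\mapsto z_i^{ss}+u_i^s .$$
They split off the trivial potential $-\sum x_i^sz_i^{ss}$.

Hence $\mu_v(Q,W_\lambda)=(Q',W'_\lambda)$, where $Q'$ is the premutated quiver with all $x_i^s$ and $z_i^{ss}$ deleted, and
$$W'_\lambda=\sum_s\lambda_s\widetilde U^s+\sum_{s\ne t}\sum_i z_i^{st}\bar h^t\bar y_i^s. \tag{3.1}$$
Here $\widetilde U^s$ is $U^s$ with $x_i^s$ replaced by the path $\bar h^s\bar y_i^s$. We call its 14 cycles the *modified faces* of copy $s$. The quiver $Q'$ has no loops, 2-cycles or multiple arrows. By (F2), $B_\lambda=\operatorname{Jac}(Q',W'_\lambda)$ is finite-dimensional.

## 4. The mutated algebras are different

An oriented cycle $c$ is *chordless* if it has no repeated vertex and every arrow with both ends on $c$ belongs to $c$. We write $w_c$ for the coefficient of $c$, up to rotation, in a potential $W$. Given scalars $t_a$ indexed by the arrows, $t_q$ denotes their product along a path $q$.

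**Lemma 4.1.** Let $W,W'$ be Jacobi-finite potentials on a quiver without loops, 2-cycles or multiple arrows. Let $\gamma\in\operatorname{Aut}(k)$, and let $f:\operatorname{Jac}(W)\to\operatorname{Jac}(W')$ be a $\gamma$-semilinear ring isomorphism fixing the vertex idempotents. Then there are scalars $t_a\in k^\times$ and $\rho_a\in k$ such that
$$\gamma(w_c)\,t_c=\rho_a\,w'_c$$
for every arrow $a$ and every chordless cycle $c$ containing $a$.

*Proof.* Both Jacobian ideals lie in $\mathfrak m^2$. Lift $f$ to a continuous semilinear endomorphism $F$ of the complete path algebra. It satisfies
$$F(b)=t_bb+(\text{longer paths parallel to }b),\qquad t_b\ne0,$$
and it maps the Jacobian ideal of $W$ into the Jacobian ideal $I'$ of $W'$.

Let $c=aq$ be chordless. Write $u_q$ for the coefficient of the path $q$ in an element $u$. No arrow is parallel to a subpath of $c$ of length at least two. Therefore
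$$F(u)_q=\gamma(u_q)\,t_q\quad\text{for all }u. \tag{4.1}$$

Now suppose that $q$ occurs in $m(\partial_bW')n$, where $m,n$ are paths. Then some subpath of $q$ runs from the target of $b$ to its source. So $b$ belongs to $c$, and the subpath has length $|c|-1$. This forces $b=a$ and $m,n$ trivial. The coefficient of $q$ is then $w'_c$.

Fix $a$, and let $c=aq$ range over the finitely many chordless cycles through $a$. By linearity and continuity, for every $u\in I'$ the vector $(u_q)_c$ is a multiple of $(w'_c)_c$. Apply this to $u=F(\partial_aW)$, use (4.1), and multiply by $t_a$. ∎

**Proposition 4.2.** If there is a $\gamma$-semilinear isomorphism $B_\lambda\to B_\kappa$ fixing the vertex idempotents, then $\gamma(\lambda_s)^2/\kappa_s^2$ is independent of $s$.

*Proof.* First, every cycle in (3.1) is chordless in $Q'$. This is clear for 3-cycles and for faces avoiding $o^s$. A face through $x_1^s$ does not contain $p_2^s$, since $x_2^s$ would be a chord. So inserting $v$ creates no chord. The same holds with 1 and 2 exchanged.

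All these cycles have nonzero coefficients. By Lemma 4.1, the nonzero number $\gamma(w_c)t_c/w'_c$ is the same for any two of them that share an arrow.

The modified faces of one copy are connected to each other through shared arrows. The cycle $z_i^{st}\bar h^t\bar y_i^s$ shares $\bar y_i^s$ with a modified face of copy $s$, and shares $\bar h^t$ with one of copy $t$. Hence the number above has a single value $\rho$. For every modified face $c$ of copy $s$, we get
$$t_c=\rho\,\kappa_s/\gamma(\lambda_s).$$

Each arrow occurs equally often in the eight modified triangles and in the six modified squares of copy $s$. The products of the $t_c$ over these two sets are therefore equal:
$$\bigl(\rho\kappa_s/\gamma(\lambda_s)\bigr)^8=\bigl(\rho\kappa_s/\gamma(\lambda_s)\bigr)^6 .$$
Thus $\gamma(\lambda_s)^2/\kappa_s^2=\rho^2$ for all $s$. ∎

**Proof of Theorem A(2).** After composition with an inner automorphism, an isomorphism $B_\lambda\to B_\kappa$ permutes the vertex idempotents according to an automorphism $\pi$ of $Q'$.

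The vertex $v$ has out-degree $2r$, and all other vertices have out-degree at most $r+1$. So $\pi$ fixes $v$, permutes its predecessors $o^s$, and permutes its successors $p_i^s$. It therefore permutes the $z_i^{st}$, which are exactly the arrows from successors to predecessors of $v$.

Deleting $v$ and these arrows leaves the connected components $S^s\setminus\{x_1^s,x_2^s\}$. Hence $\pi$ permutes the copies and extends to isomorphisms between the $S^s$. These preserve triangles and squares. So $\pi$ carries $W'_\lambda$ to $W'_{\lambda'}$, where $\lambda'$ is a permutation of $\lambda$.

We obtain an isomorphism $B_{\lambda'}\to B_\kappa$ fixing the vertices. Apply Proposition 4.2 with $\gamma=\mathrm{id}$. ∎

This settles the mutation problem. Since the $B_\lambda$ are basic, they also form infinitely many Morita equivalence classes.

## 5. The categories are different

An equivalence $\mathcal C_\lambda\simeq\mathcal C_\kappa$ need not respect the chosen cluster-tilting objects. We therefore use all the module categories appearing in (F4) together. Let $\mathcal L(\mathcal C)$ be the collection of categories $\operatorname{mod}\operatorname{End}(R)$, for $R$ rigid in $\mathcal C$, up to $k$-linear equivalence.

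**Lemma 5.1.** A $k$-linear equivalence $\mathcal C_\lambda\simeq\mathcal C_\kappa$, exact or not, preserves rigid objects. Hence it gives $\mathcal L(\mathcal C_\lambda)=\mathcal L(\mathcal C_\kappa)$.

*Proof.* It suffices to recover the action of $\Sigma$ on isomorphism classes from the linear structure. Let $X$ be indecomposable. By the 2-CY property, its Auslander–Reiten triangle has the form $\Sigma X\to E\to X\to\Sigma^2X$.

Suppose that $E=0$. Then no nonzero radical map ends at $X$. If $\operatorname{Hom}(T,X)\neq0$, this forces $X\in\operatorname{add}T$. Otherwise $X\in\operatorname{add}\Sigma T$. Both cases are impossible, since every vertex of $Q$ has incoming and outgoing arrows.

So $E\ne0$, and
$$\operatorname{Hom}(-,\Sigma X)\to\operatorname{Hom}(-,E)\to\operatorname{Hom}(-,X)$$
begins the minimal projective resolution of the simple functor at $X$. This determines $\Sigma X$. ∎

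**Lemma 5.2.** Let $B$ be a basic algebra with $\operatorname{mod}B\in\mathcal L(\mathcal C_\lambda)$, and fix a complete set of primitive orthogonal idempotents of $B$. If $\gamma\in\operatorname{Aut}(k)$ fixes all $\lambda_s$, then $B$ has a $\gamma$-semilinear automorphism fixing these idempotents.

*Proof.* Write $B=\operatorname{End}(\bigoplus_jR_j)$, where the sum is rigid and the $R_j$ correspond to the given idempotents.

Since $\gamma$ fixes $W_\lambda$, its action on coefficients is a semilinear automorphism of the Ginzburg dg algebra. It induces a $\gamma$-semilinear triangle autoequivalence $\Phi$ of $\mathcal C_\lambda$, which fixes each indecomposable summand of $T_\lambda$ up to isomorphism.

Apply $\Phi$ to a presentation of $R_j$ by $\operatorname{add}T_\lambda$. We see that the rigid objects $\Phi R_j$ and $R_j$ have the same index. By (F3) they are isomorphic. Choosing an isomorphism for each $j$ turns $\Phi$ into the required automorphism of $B$. ∎

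**Proof of Theorem A(3).** By (F2) and Lemma 5.1, $\operatorname{mod}B_\kappa\in\mathcal L(\mathcal C_\lambda)$. Let $K$ be the subfield generated by the $\lambda_s$, and let $\gamma\in\operatorname{Aut}(k/K)$. Lemma 5.2 and Proposition 4.2 show that $\gamma(\kappa_s)^2/\kappa_s^2$ is independent of $s$. Its value at $s=1$ is 1. So $\kappa_s^2$ lies in the fixed field of $\operatorname{Aut}(k/K)$, which is the perfect closure of $K$.

The perfect closure of a finitely generated field is never algebraically closed, because its elements algebraic over the prime field form a finite extension. We can therefore choose $t_1,t_2,\ldots\in k^\times$ with $t_n^2$ outside the perfect closure of the field generated by $t_1,\dots,t_{n-1}$. The parameters $(1,t_n,1,\dots,1)$ give pairwise inequivalent categories.

Each equivalence class contains only countably many parameters with $\lambda_1=1$. This gives continuum many classes over $\mathbb C$. ∎

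**Proof of Theorem A(4).** We use the following facts over $\mathbb C$.

- A potential on $Q$ is non-degenerate if its coefficients avoid countably many hypersurfaces [DWZ, Corollary 7.4].
- Non-degeneracy is preserved by rescaling and by restriction to full subquivers [GLS, §§1–2].
- The potential $U$ is non-degenerate [LF], and every non-degenerate potential on $S$ is right-equivalent to a nonzero multiple of $U$ [GLS, Theorem 1.4].

First mutate $W(V^1,\dots,V^r)$ at $o^s$. Omitting the superscript $s$, the terms of the premutation that pass through $v$ and involve copy $s$ are
$$\sum_i[hx_i](x_i^*h^*-y_i).$$
They split off under $y_i\mapsto y_i+x_i^*h^*$. So mutation at all the $o^s$ gives the disjoint union of the $\mu_{o^s}(S^s,V^s)$, together with $v$ and arrows $o^s\to v$ that lie on no cycle.

Choose a non-degenerate potential $W$ on $Q$ whose coefficients are algebraically independent over $\mathbb Q$. Its mutation at all the $o^s$ is a sum of non-degenerate potentials on the quivers $\mu_{o^s}(S^s)$. By the previous paragraph and involutivity, $W$ is right-equivalent to $W(V^1,\dots,V^r)$ with all $V^s$ non-degenerate. Hence $W$ is right-equivalent to some $W_\kappa$.

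As in (4.1), a right-equivalence multiplies the coefficient of a chordless cycle $c$ by $t_c$. It therefore preserves the ratios
$$\prod_{c\text{ triangle of }S^s}w_c\Big/\prod_{c\text{ square of }S^s}w_c .$$
For $W_\kappa$ these equal $\kappa_s^2$. So $\kappa_1,\dots,\kappa_r$ are algebraically independent.

Automorphisms of $\mathbb C$ preserve non-degeneracy and act transitively on algebraically independent $r$-tuples. Every $\lambda$ as in (4) is a scalar multiple of such a tuple. ∎

## 6. Proof of Theorem B

Let $(\mathscr C,T)$ be a $d$-cluster pair. Put
$$E=\mathrm{REnd}(T),\qquad A=\tau_{\le0}E,\qquad\Lambda=H^0A.$$
We regard $\Lambda$-modules as dg $A$-modules in degree 0. Tensor products over dg algebras are derived, and degree bounds refer to cohomology.

### 6.1. Presentations and duality

The following lemma is known [To]. We include a proof by presentations and localisation.

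**Lemma 6.1.**

1. Every $X\in\operatorname{mod}\Lambda$ is perfect over $A$, and $X\otimes_AE=0$.
2. The functor $\mathrm{RHom}_A(-,A)[d+1]$ is a duality between $\operatorname{mod}\Lambda$ and $\operatorname{mod}\Lambda^{\rm op}$.
3. The dg quotient $\operatorname{per}A/\operatorname{thick}(\operatorname{mod}\Lambda)$ is quasi-equivalent to $\mathscr C$, with $A$ corresponding to $T$.

*Proof.* Given $Z=Z_0$ in $H^0\mathscr C$, form triangles $Z_{j+1}\to T_j\to Z_j\to\Sigma Z_{j+1}$ from right $\operatorname{add}T$-approximations. Inductively, $\operatorname{Hom}(T,\Sigma^iZ_j)=0$ for $1\le i\le j\le d-1$. So $Z_{d-1}\in\operatorname{add}T$. In particular $T$ generates, and we identify $H^0\mathscr C$ with $\operatorname{per}E$.

Let $GZ=\tau_{\le0}Z$, regarded as an $A$-module. A morphism $f$ with fibre $Z$ gives a triangle
$$GZ\to\operatorname{fib}(Gf)\to(\operatorname{coker}H^0f)[-1]\to GZ[1]. \tag{6.1}$$
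For the approximations above, the cokernel vanishes. Induction shows that, for every $Z$,
$$GZ\in\operatorname{add}A*\dots*\operatorname{add}A[d-1]$$
and the natural map $GZ\otimes_AE\to Z$ is invertible. Here $*$ denotes extensions.

Every $X\in\operatorname{mod}\Lambda$ is $\operatorname{coker}H^0f$ for a morphism $f$ in $\operatorname{add}T$. Then (6.1) gives $X\otimes_AE=0$ and
$$X\in\operatorname{add}A*\dots*\operatorname{add}A[d+1].$$
This proves (1), and shows that $\mathrm{RHom}_A(X,A)$ lies in degrees $\le d+1$.

By adjunction $\mathrm{RHom}_A(X,E)=0$, so $\mathrm{RHom}_A(X,A)\cong\mathrm{RHom}_A(X,E/A)[-1]$. Since $E/A$ lies in degrees $\ge d$, we obtain
$$\mathrm{RHom}_A(X,A)[d+1]\cong\operatorname{Hom}_\Lambda(X,H^dE). \tag{6.2}$$
The same argument applies to $A^{\rm op}$. Biduality for perfect modules proves (2).

Finally, $E/A$ is the homotopy colimit of its bounded truncations. It therefore lies in the localising subcategory generated by $\operatorname{mod}\Lambda$, while $E$ is right orthogonal to that subcategory. So $A\to E$ is the associated Bousfield localisation of $A$. The generators are compact, so Neeman's localisation theorem [Ne, Theorem 2.1] shows that
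$$-\otimes_AE:\operatorname{per}A/\operatorname{thick}(\operatorname{mod}\Lambda)\to\operatorname{per}E$$
is fully faithful. It is dense because $GZ\otimes_AE\cong Z$. ∎

By (2), $\nu X=D(\mathrm{RHom}_A(X,A)[d+1])$ defines an autoequivalence of $\operatorname{mod}\Lambda$. Since $X$ is perfect, there are isomorphisms
$$D\operatorname{Ext}^p_A(X,Y)\cong\operatorname{Ext}^{d+1-p}_A(Y,\nu X), \tag{6.3}$$
natural in $X\in\operatorname{mod}\Lambda$ and $Y\in D(A)$. By naturality, the pairing is composition followed by a linear form on $\operatorname{Ext}_A^{d+1}(X,\nu X)$.

In particular, $\operatorname{Ext}^p_A$ vanishes between $\Lambda$-modules for $p>d+1$. Every simple $\Lambda$-bimodule has the form $\operatorname{Hom}_k(X,Y)$ with $X,Y$ simple, and $HH^p(A,\operatorname{Hom}_k(X,Y))=\operatorname{Ext}_A^p(X,Y)$. Induction on length gives
$$HH^p(A,N)=0\qquad(p>d+1) \tag{6.4}$$
for every finite-dimensional $\Lambda$-bimodule $N$.

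### 6.2. Constructing a comparison map

Let $A'$ come from a second $d$-cluster pair. Let $A'_n=\tau_{\ge-n}A'$ be its quotient truncations, so that $A'=\varprojlim A'_n$. Choose a semifree dg algebra resolution $P\to A$ concentrated in degrees $\le0$. We use standard obstruction theory along this tower.

**Lemma 6.2.** Let $n\ge1$. A dg algebra morphism $P\to A'_{n-1}$ lifts to $A'_n$ if $HH^{n+2}(A,H^{-n}A')=0$. In particular, it always lifts if $n\ge d$.

*Proof.* The cycles of degree $-n$ in $A'_n$ form a square-zero dg ideal $N=(H^{-n}A')[n]$, on which $A'_n$ acts through $H^0A'$. The map $A'_n/N\to A'_{n-1}$ is a surjective quasi-isomorphism. So the given morphism lifts to $A'_n/N$.

Lift it further to a morphism of graded algebras $g:P\to A'_n$. Then $\partial g-g\partial$ is a closed derivation $P\to N$ of degree one. Its class lies in
$$H^{n+1}\operatorname{Der}(P,H^{-n}A')=HH^{n+2}(A,H^{-n}A').$$
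If it is the boundary of a derivation $\varepsilon:P\to N$ of degree zero, then $g-\varepsilon$ is a dg algebra lift. The last assertion follows from (6.4). ∎

### 6.3. Recognising a quasi-isomorphism

**Lemma 6.3.** Let $\psi:B\to B'$ be a morphism of dg algebras in degrees $\le0$ that identifies both $H^0B$ and $H^0B'$ with the finite-dimensional algebra $\Lambda$. For simple $\Lambda$-modules $X,Y$, consider restriction
$$\psi^*:\operatorname{Ext}^p_{B'}(X,Y)\to\operatorname{Ext}^p_B(X,Y).$$

1. If $\operatorname{cone}\psi$ lies in degrees $\le-m-1$, then $\psi^*$ is bijective for $p\le m$ and injective for $p=m+1$.
2. If $\psi^*$ is bijective for all $p,X,Y$, then $\psi$ is a quasi-isomorphism.

*Proof.* Let $K$ be the fibre of the counit $X\otimes_BB'\to X$. Over $B$ the unit splits this map, so $K\cong X\otimes_B\operatorname{cone}\psi$. There is an exact sequence
$$\operatorname{Ext}^{p-1}_{B'}(K,Y)\to\operatorname{Ext}^p_{B'}(X,Y)\xrightarrow{\psi^*}\operatorname{Ext}^p_B(X,Y)\to\operatorname{Ext}^p_{B'}(K,Y).$$

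In (1), $K$ lies in degrees $\le-m-1$. So $\operatorname{Ext}^p_{B'}(K,Y)=0$ for $p\le m$, and the claim follows.

In (2), $\operatorname{Ext}^*_{B'}(K,Y)=0$ for all simple $Y$. If $K$ were nonzero, its top cohomology would have a simple quotient, a contradiction. So $X\otimes_B\operatorname{cone}\psi=0$ for all simple $X$. If $\operatorname{cone}\psi$ had nonzero top cohomology $H$, we would get $X\otimes_\Lambda H=0$ for all simple $X$. This contradicts Nakayama's lemma. ∎

**Proof of Theorem B.** The hypothesis gives a morphism $P\to A'_{d-1}$ inducing isomorphisms on $H^i$ for $i>-d$. By Lemma 6.2 it lifts through the whole tower, giving $\varphi:P\to A'$.

Apply Lemma 6.3(1), with $m=d$, to $P\to A'_{d-1}$ and to $A'\to A'_{d-1}$. It follows that $\varphi^*$ is bijective in degrees $p\le d$. Both sides vanish for $p>d+1$. It remains to treat $p=d+1$.

Fix a simple module $X$. By (6.3), the sum of $\operatorname{Ext}^{d+1}(X,Y)$ over all simple $Y$ is one-dimensional, over $A$ and over $A'$. So it suffices to find a nonzero element of this sum in the image of $\varphi^*$.

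Since $\Lambda$ has no block $k$, there is a simple module $Y_0$ with $\operatorname{Ext}^1_\Lambda(X,Y_0)\ne0$ or $\operatorname{Ext}^1_\Lambda(Y_0,X)\ne0$. By Lemma 6.3(1), $\operatorname{Ext}^1_A=\operatorname{Ext}^1_\Lambda$ on simple modules. In the second case, therefore,
$$\operatorname{Ext}_A^d(X,\nu Y_0)\cong D\operatorname{Ext}^1_\Lambda(\nu Y_0,\nu X)\ne0.$$
In either case there is a nonzero $x\in\operatorname{Ext}^p_A(X,Y)$ with $Y$ simple and $1\le p\le d$.

By (6.3), there is $y\in\operatorname{Ext}_A^{d+1-p}(Y,\nu X)$ with $yx\ne0$. Both $x$ and $y$ have degree at most $d$, so both lie in the image of $\varphi^*$. Since $\varphi^*$ respects composition, so does $yx$.

Lemma 6.3(2) now shows that $\varphi$ is a quasi-isomorphism. Lemma 6.1(3) completes the proof. ∎

## 7. Proof of Corollary C

Let $d=2$ and put $H=\operatorname{Hom}(T,-)$. The 2-CY property gives a bimodule isomorphism $H(\Sigma^2T)=H^2E\cong D\Lambda$. By (6.2), $\nu\cong\mathrm{id}$.

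**The bimodule $H^{-1}A$.** We have $H^{-1}A\cong\operatorname{Hom}(\Sigma^2T,\Sigma T)$. Complete an element of this space to a triangle $T\to Y\to\Sigma^2T\to\Sigma T$. Since $H(\Sigma T)=0$, applying $H$ gives an extension of $D\Lambda$ by $\Lambda$. This defines a bimodule map $H^{-1}A\to M$.

Choose a presentation $T_1\to T_0\to\Sigma^2T\to\Sigma T_1$. It gives a projective resolution $0\to HT_1\to HT_0\to D\Lambda\to0$. Both $H^{-1}A$ and $M$ are then the cokernel of $\operatorname{Hom}(T_0,T)\to\operatorname{Hom}(T_1,T)$, compatibly with our map. Hence $H^{-1}A\cong M$.

**Part (1).** A minimal $A_\infty$-model of $\tau_{\ge-1}A$ has underlying graded algebra $\Lambda\oplus M[1]$. For degree reasons, its only higher operation is a Hochschild cocycle $m_3:\Lambda^{\otimes3}\to M$. Cohomologous cocycles give $A_\infty$-isomorphic models, and hence quasi-isomorphic dg algebras. Theorem B gives (1), and also (2) when $HH^3(\Lambda,M)=0$.

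**Part (2) when $M=[\Lambda,M]$.** We may assume that $\Lambda$ is not hereditary, since otherwise $HH^3(\Lambda,M)=0$.

By (6.4), $HH^3(A,-)$ is right exact on finite-dimensional $\Lambda$-bimodules. Its value on the free bimodule $\Lambda\otimes_k\Lambda=\operatorname{Hom}_k(D\Lambda,\Lambda)$ is
$$\operatorname{Ext}^3_A(D\Lambda,\Lambda)\cong D\operatorname{Hom}_\Lambda(\Lambda,D\Lambda)\cong\Lambda.$$
These are bimodule isomorphisms, by naturality of (6.3). Hence $HH^3(A,N)\cong N/[\Lambda,N]$ for every finite-dimensional bimodule $N$.

For a second pair with the same algebra, we get $HH^3(A,H^{-1}A')=0$. So Lemma 6.2 lifts $P\to\Lambda$ to a morphism $\varphi:P\to A'$. We show that it is a quasi-isomorphism.

Let $X_i$ be the simple modules. Over both $A$ and $A'$, composition gives perfect pairings
$$\operatorname{Ext}^p(X_i,X_j)\times\operatorname{Ext}^{3-p}(X_j,X_i)\to\operatorname{Ext}^3(X_i,X_i)\cong k.$$
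The map $\varphi^*$ is bijective in degrees 0 and 1. Hence corresponding Ext spaces have equal dimensions in all degrees.

Call $i$ *good* if $\varphi^*$ is nonzero on $\operatorname{Ext}^3(X_i,X_i)$. If $i$ is good, the pairings show that $\varphi^*$ is injective, hence bijective, on $\operatorname{Ext}^*(X_i,X_j)$ and $\operatorname{Ext}^*(X_j,X_i)$ for all $j$. If $j$ is adjacent to $i$, these spaces are nonzero and their products span $\operatorname{Ext}^3_A(X_j,X_j)$. So $j$ is good too.

Since $\Lambda$ is not hereditary, some $\operatorname{Ext}^2_\Lambda(X_i,X_j)$ contains a nonzero class. It remains nonzero over $A$ by Lemma 6.3(1), and it lies in the image of $\varphi^*$. Pairing it with a class of degree one shows that $i$ is good.

By connectedness, all vertices are good. Lemmas 6.3(2) and 6.1(3) finish the proof. ∎

## References

[Am] C. Amiot, *Cluster categories for algebras of global dimension 2 and quivers with potential*, Ann. Inst. Fourier 59 (2009).

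[BIRS] A. B. Buan, O. Iyama, I. Reiten, D. Smith, *Mutation of cluster-tilting objects and potentials*, Amer. J. Math. 133 (2011); arXiv:0804.3813.

[BM] A. B. Buan, R. J. Marsh, *From triangulated categories to module categories via localisation*, Trans. Amer. Math. Soc. 365 (2013).

[DK] R. Dehy, B. Keller, *On the combinatorics of rigid objects in 2-Calabi–Yau categories*, Int. Math. Res. Not. (2008).

[DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations I: Mutations*, Selecta Math. 14 (2008); arXiv:0704.0649.

[GLS] C. Geiß, D. Labardini-Fragoso, J. Schröer, *The representation type of Jacobian algebras*, Adv. Math. 290 (2016); arXiv:1308.0478.

[Ha] N. Hanihara, *Morita theorem for hereditary Calabi–Yau categories*, arXiv:2010.14736.

[HZ] Z. Hua, G. Zhou, *Noncommutative Mather–Yau theorem and its applications to Calabi–Yau algebras*, arXiv:1803.06128.

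[JM] G. Jasso, F. Muro, *The derived Auslander–Iyama correspondence*, with an appendix by B. Keller, arXiv:2208.14413.

[KL] B. Keller, J. Liu, *On Amiot's conjecture*, arXiv:2311.06538.

[KR] B. Keller, I. Reiten, *Acyclic Calabi–Yau categories*, Compos. Math. 144 (2008).

[KY] B. Keller, D. Yang, *Derived equivalences from mutations of quivers with potential*, Adv. Math. 226 (2011); arXiv:0906.0761.

[La] S. Ladkani, *On Jacobian algebras from closed surfaces*, arXiv:1207.3778.

[LF] D. Labardini-Fragoso, *Quivers with potentials associated to triangulated surfaces, Part IV: Removing boundary assumptions*, Selecta Math. 22 (2016).

[Mo] N. Mochizuki, *Extended module categories in higher cluster tilting theory*, arXiv:2605.24607.

[Ne] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. École Norm. Sup. 25 (1992).

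[To] R. Tomonaga, *Auslander correspondence for higher stable dg categories and cluster Morita theory*, arXiv:2608.30740.
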